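\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.8em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RU}{\mathcal U_{p'}}
\newcommand{\mm}{\mathfrak m}
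\newcommand{\nrm}{\trianglelefteq}
\newcommand{\GaL}{\mathrm{\Gamma L}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}

\title[A short proof of the Galois-equivariant DGN correspondence]
{A short proof of the Galois-equivariant Dade--Glauberman--Nagao
correspondence with central defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{DGN correspondence, Galois automorphisms, blocks,
endo-permutation modules, generic Jordan type}

\begin{document}
\begin{abstract}
Shi Chen proved that the height-zero characters above the generalized
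Dade--Glauberman--Nagao correspondence for a block with central defect
group can be matched equivariantly, with a block relation between the
resulting $\HH$-triples. We give a short proof from textbook block
theory. The main step is a direct construction, from the kernel of one
generic nilpotent operator, of the fusion homomorphism of a Dade
algebra. It uses no classification of endo-permutation modules.
A determinant condition then yields an isomorphism between two groups
of semilinear intertwiners, and the character correspondence and the
block relation are both read off from this isomorphism.
\end{abstract}
\maketitle

\section*{Background and main theorem}

Fix a prime $p$. Reductions of local-global conjectures to simple groups
have to carry characters across normal $p$-sections. The usual tool is
the Dade--Glauberman--Nagao (DGN) correspondence, which grew out of
\cite{Gla68,Dad80}. For blocks with central defect group, Navarro and
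Sp\"ath obtained a bijection of the height-zero characters above it that
respects Clifford theory and block induction \cite[Theorem~5.13]{NS14}.
Navarro's Galois refinements \cite{Nav04} call for a version in terms of
the $\HH$-triples of \cite{NSV20}. Chen proved this version in
\cite{Che26a} and used it to reduce the Alperin--McKay--Navarro
conjecture to simple groups \cite{Che26b}.

The deepest ingredient of Chen's proof is quoted from Fu
\cite[Theorem~4.2]{Fu}. It says that the Brauer homomorphism of a Dade
algebra extends to a \emph{fusion homomorphism} on a group of semilinear
maps. The linear form of this statement is a theorem of Dade, with a
published proof by Puig \cite{Pui86}. Field automorphisms were brought
in by Turull \cite{Tur08} and Ladisch \cite{Lad11}. The proofs known to
us depend on Dade's classification of the endo-permutation modules of
abelian $p$-groups \cite{Dad78}; see \cite[Section~11]{Lad11}. Starting
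from the fusion homomorphism, Chen lifts a crossed representation to a
multiplicity algebra over the group ring of the central defect group and
builds a graded corner isomorphism. He then matches the corner
correspondence with a tensor correspondence, and checks the block
condition on test groups in order to apply the trace criterion
\cite[Theorem~4.4]{NS14}.

We reprove Chen's theorem, including the fusion homomorphism on which it
rests. Let $\HH$ be the group of those $\gamma\in\Gal(\Qab/\Q)$ for
which there is an integer $r$ such that $\gamma(\zeta)=\zeta^{p^r}$ for
all roots of unity $\zeta$ of order prime to $p$. The relation $\ge_b$
is recalled in Definition~\ref{def:rel}.

\begin{thmA}[{Chen \cite{Che26a}}]
Let $A$ be a finite group with normal subgroups $N\le M$, where $M/N$ is
a $p$-group. Let $\theta\in\Irr(N)$ be $M$-invariant and lie in a block
$b$ with defect group $Z\le Z(M)$, and suppose that all $A$-conjugates
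of $\theta$ belong to its Galois orbit $\theta^{\HH}$. Choose a defect
group $D$ of the block $B$ of $M$ that covers $b$, put
\[
 H=N_A(D),\qquad L=N_N(D),\qquad M'=N_M(D),
\]
and write $\phi\in\Irr(L)$ for the generalized DGN correspondent of
$\theta$. There is an $H\times\HH$-equivariant bijection
\[
 \Delta_D:\Irr_0(M\mid\theta^{\HH})\longrightarrow
          \Irr_0(M'\mid\phi^{\HH})
\]
such that, whenever $\eta=\Delta_D(\xi)$,
\begin{enumerate}
\item for $\gamma\in\HH$, if $\xi$ lies over $\theta^\gamma$, then
$\eta$ lies over $\phi^\gamma$;
\item $\bl(\eta)$ is the Brauer correspondent of $\bl(\xi)$;
\item $(A_{\xi^{\HH}},M,\xi)_{\HH}\ge_b(H_{\eta^{\HH}},M',\eta)_{\HH}$,
with a single pair of projective representations fulfilling every
requirement of this relation.
\end{enumerate}
\end{thmA}

Here $\Irr_0(M\mid\Omega)$ is the set of height-zero irreducible
characters of $M$ over members of $\Omega$, and $A_{\xi^{\HH}}$ is the
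stabilizer in $A$ of the set $\xi^{\HH}$.

The proof is shorter for two reasons. First, the fusion homomorphism can
be written down. If an elementary abelian $p$-group $E$ acts on an
endo-permutation module, we form
\[
 t=\sum_{u\in E}x_u(u-1)
\]
with independent variables $x_u$. The space $\ker t/\im t^{p-1}$ is the
simple module of the Brauer quotient over the field of rational
functions, and every symmetry of the module visibly acts on it. Taking a
greatest common divisor removes the variables. Second, we apply this
construction directly to the reduction of $\theta$ modulo $p$. The
result lifts to an isomorphism between the groups of semilinear
intertwiners of $\theta$ and of $\phi$. The pair of projective
representations, its comparison functions and the block condition all
come from that isomorphism. No corner algebra, test group, trace
criterion or gluing of fibers is needed.

Several of the ideas are borrowed. Generic Jordan types go back to
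Wheeler \cite{Whe96}. Friedlander, Pevtsova and Suslin \cite{FPS07}
showed that they do not depend on the choice of generators, and the
substitution in Lemma~\ref{lem:subst} is an explicit instance of this
principle. Lemma~\ref{lem:simple} is an analogue of the description of
the Jordan types of endotrivial modules by Carlson, Friedlander and
Pevtsova \cite{CFP08}. Subquotients of an operator such as $t$ are used
to build vector bundles in \cite{BP12}. Induction through a central
subgroup is the standard way to reach arbitrary $p$-groups, as in
\cite{Fu}. Normalization by a determinant appears in \cite{Lad11} and
\cite[Theorem~3.4]{Che26a}, and our block calculation is related to
\cite[Corollary~11.2]{Lad11}. What we believe to be new is the proof of
Theorem~\ref{thm:fusion} and the direct passage from it to Theorem~A.

Section~\ref{sec:prelim} lists the definitions and standard facts that
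we use. The fusion homomorphism is constructed in
Section~\ref{sec:fusion} and applied to blocks with central defect in
Section~\ref{sec:central}. Section~\ref{sec:lift} lifts it to
characteristic zero, Section~\ref{sec:rel} treats comparison functions
and blocks, and Section~\ref{sec:proof} assembles the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coefficients and Galois actions}

Let $\OO$ be a valuation ring of $\Qb$ whose maximal ideal $\mm$
contains $p$. The field $k=\OO/\mm$ is an algebraic closure of
$\mathbb F_p$, and a bar denotes reduction modulo $\mm$. If $\RU$ is the
group of roots of unity of order prime to $p$, then
\begin{equation}\label{eq:units}
 \OO^\times=\RU\times(1+\mm).
\end{equation}
As $\Qb$ is algebraically closed, it follows that $u\mapsto u^n$ is
bijective on $1+\mm$ when $p\nmid n$. Finitely generated torsion-free
$\OO$-modules are free, so every finite group of matrices over $\Qb$ is
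conjugate to a group of matrices over $\OO$.

Let $\Sigma$ be the group of automorphisms of $\Qb$ that stabilize $\OO$
and restrict to an element of $\HH$. Each $\gamma\in\HH$ stabilizes
$\OO\cap\Qab$, and the extensions of this valuation ring to $\Qb$ are
conjugate over $\Qab$. Hence $\Sigma\to\HH$ is surjective. For
$a=(h,\gamma)$ we put $\chi^a(x)=\gamma(\chi(hxh^{-1}))$.

Maps act on the left. A semilinear bijection $T$ of a nonzero free
module determines an automorphism $\sigma_T$ of the coefficient ring.
The group of semilinear bijections of a $k$-space $U$ is written
$\GaL(U)$.

\subsection{Block relations between \texorpdfstring{$\HH$}{H}-triples}
\label{sec:triples}

Let $M\nrm G$ and $\xi\in\Irr(M)$. If $G$ stabilizes $\xi^{\HH}$, then
$(G,M,\xi)_{\HH}$ is an \emph{$\HH$-triple}. A projective representation
$\PP$ of $G_\xi$ is \emph{associated with} $\xi$ if $\PP_M$ is a
representation affording $\xi$ and the factor set of $\PP$ is inflated
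from $G_\xi/M$. In that case
\begin{equation}\label{eq:assoc}
 \PP(x)\PP(m)\PP(x)^{-1}=\PP(xmx^{-1}),\qquad
 \PP(m)\PP(x)\PP(m)^{-1}=\PP(mxm^{-1})
\end{equation}
for $x\in G_\xi$ and $m\in M$. One can always choose $\PP$ over $\Qab$
with a factor set consisting of roots of unity. For such a $\PP$ and
$a=(h,\gamma)\in(G\times\HH)_\xi$, there is a unique function $\mu_a$ on
$G_\xi/M$ with $\mu_a(1)=1$ such that $x\mapsto\PP(hxh^{-1})^\gamma$ is
similar to $\mu_a\PP$. It is called the \emph{comparison function}. For
these facts see \cite[Section~1]{NSV20}.

\begin{definition}[{\cite[Definition~1.3]{Che26a}}]\label{def:rel}
Consider $\HH$-triples with $G'\le G$ and $M'=M\cap G'$. The relation
$(G,M,\xi)_{\HH}\ge_b(G',M',\eta)_{\HH}$ holds if there are projective
representations $\PP$ of $G_\xi$ and $\PP'$ of $G'_\eta$ over $\Qab$,
associated with $\xi$ and $\eta$, such that:
\begin{enumerate}
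\item $G=MG'$, $C_G(M)\le G'$ and
$(G'\times\HH)_\xi=(G'\times\HH)_\eta$.
\item The two factor sets consist of roots of unity and coincide on
$G'_\eta$, and each $c\in C_G(M)$ acts by the same scalar under $\PP$
and $\PP'$.
\item The comparison functions of $\PP$ and $\PP'$ coincide on
$G'_\eta$, for each $a\in(G'\times\HH)_\xi$.
\item Some $D$ with $N_M(D)\le M'$ is a defect group of both $\bl(\xi)$
and $\bl(\eta)$. Moreover, let $M\le W\le G_\xi$ and $W'=W\cap G'$, and
let $\QQ$ be an irreducible projective representation of
$W/M\cong W'/M'$ with factor set inverse to that of $\PP_W$. If $\chi$
and $\chi'$ are the characters of $\QQ\otimes\PP_W$ and
$\QQ\otimes\PP'_{W'}$, then $\bl(\chi')^W$ is defined and equals
$\bl(\chi)$.
\end{enumerate}
\end{definition}

We may construct $\PP$ and $\PP'$ over $\Qb$, reading $\gamma$ as a
chosen extension $\sigma\in\Sigma$. Indeed, when the factor set consists
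of roots of unity, the matrices generate a finite group. By Brauer's
theorem \cite[Theorem~10.3]{Isa06} they can be conjugated into $\Qab$.
This does not change factor sets, scalar matrices, or the characters
$\chi,\chi'$. It also preserves a similarity between
$x\mapsto\PP(hxh^{-1})^\sigma$ and $\mu\PP$, and by Schur's lemma such a
similarity over $\Qb$, with $\mu|_M=1$, determines $\mu$.

\subsection{Brauer quotients}

Let a finite $p$-group $P$ act on a finite-dimensional $k$-algebra $S$.
Put $I_P=\sum_{Q<P}\Tr_Q^P(S^Q)$, and let $\Br_P:S^P\to S(P)=S^P/I_P$ be
the quotient map. We call $S$ a \emph{permutation $P$-algebra} if $P$
permutes a basis of $S$. Then $I_P$ is spanned by the sums of the
nontrivial orbits, and the fixed basis elements give a basis of $S(P)$.
Direct summands of permutation $kP$-modules are again permutation
modules \cite[\S27]{The95}. For a permutation $P$-algebra $S$ we thus
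have:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $S(P)$ depends only on the image of $P$ in $\Aut(S)$, and
$\dim S\equiv\dim S(P)\pmod p$.
\item If $E\nrm P$, then $S(E)$ is a permutation $P$-algebra, and
$\Br_E$ identifies $S(P)$ with $S(E)(P)$.
\item If $j\in S^P$ is an idempotent, then $jSj$ is a permutation
$P$-algebra with Brauer quotient $\Br_P(j)S(P)\Br_P(j)$.
\end{enumerate}

\subsection{Facts on blocks}

We write $e_b$ for the idempotent of a block $b$ over $k$, and
$\omega_\chi$ for the central character over $k$ of $\bl(\chi)$. The
following results are in \cite[Chapters~4, 8 and~9]{Nav98}.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Let $N\nrm M$ with $M/N$ a $p$-group. An $M$-invariant block $b$
of $N$ is covered by a unique block $B$, and $e_B=e_b$. If $D$ is a
defect group of $B$, then $M=ND$ and $N\cap D$ is a defect group of $b$.
An $M$-invariant irreducible representation of $N$ over $k$ has a unique
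extension to $M$.
\item Let $Z\le Z(N)$ be a $p$-group. The map $\pi:kN\to k[N/Z]$ is
bijective on block idempotents. A block $b$ has defect group $Z$ if and
only if $k[N/Z]\pi(e_b)$ is a full matrix algebra. In that case each
$\lambda\in\Irr(Z)$ lies under exactly one character in $\Irr(b)$. This
character has height zero and reduces to the unique simple module
of~$b$.
\item Let $D$ be a $p$-subgroup of $W$ and $\chi'\in\Irr(N_W(D))$. Then
$\bl(\chi')^W$ is defined and has central character
$\omega_{\chi'}\circ\Br_D$. The Brauer correspondence between the blocks
of $W$ and of $N_W(D)$ with defect group $D$ is the bijection given on
idempotents by $\Br_D$.
\end{enumerate}

\section{Construction of the fusion homomorphism}\label{sec:fusion}

In this section $U$ is a finite-dimensional $k$-space and $S=\End_k(U)$.
A subgroup $P\le\GL(U)$ acts on $S$ by conjugation, and $\NN(P)$ denotes
its normalizer in $\GaL(U)$.

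\begin{theorem}\label{thm:fusion}
Let $P\le\GL(U)$ be a finite $p$-group such that $S$ is a permutation
$P$-algebra and $S(P)\ne0$. Then there are a $k$-space $U'$, an
identification $S(P)=\End_k(U')$ and a homomorphism
$\Phi:\NN(P)\to\GaL(U')$ such that
\[
 \sigma_{\Phi(g)}=\sigma_g\quad(g\in\NN(P)),\qquad
 \Phi(c)=\Br_P(c)\quad(c\in(S^P)^\times).
\]
\end{theorem}

\subsection{A generic nilpotent operator}

Suppose first that $P=E$ is elementary abelian. Let $R=k[x_u:u\in E]$ be
a polynomial ring and $K$ its field of fractions. A subscript $K$
denotes extension of scalars. Put
\[
 t=\sum_{u\in E}x_u(u-1)\in S_K,\qquad
 \widehat U=\ker t/\im t^{p-1},
\]
where $t$ acts on $U_K$. This makes sense because $t^p=0$, and
$\dim_K\widehat U$ is the number of Jordan blocks of $t$ of size less
than $p$. The operator $\partial(s)=ts-st$ on $S_K$ satisfies
$\partial^p=0$ and
\begin{equation}\label{eq:partial}
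 \partial^{p-1}(s)=\sum_{i=0}^{p-1}t^ist^{p-1-i}.
\end{equation}
Set $C=\ker\partial$ and $C_0=\im\partial^{p-1}$.

\begin{lemma}\label{lem:subst}
We have
\[
 C\cap\im\partial=C_0,\qquad C=(S^E)_K+C_0,\qquad
 (S^E)_K\cap C_0=(I_E)_K.
\]
\end{lemma}

\begin{proof}
We first prove these identities with $\partial$ replaced by
\[
 \partial_0(s)=\sum_{u\in E}x_u(usu^{-1}-s).
\]
Write $S=S_0\oplus S_1$, where $S_0$ is spanned by the fixed elements of
an $E$-stable basis and $S_1$ by the other elements. Then
$S^E=S_0\oplus I_E$, $I_E\subseteq S_1$ and $\partial_0(S_0)=0$.
A nontrivial orbit spans over $K$ a regular module
$K[E/Q]\cong K[y_1,\dots,y_r]/(y_1^p,\dots,y_r^p)$ with $r\ge1$. On it,
$\partial_0$ is multiplication by $\sum_u x_u(uQ-1)$. This element lies
in the radical. It is not in the square of the radical, since $uQ-1$ is
not for $u\notin Q$ and the $x_u$ are linearly independent over $k$. So
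we may take it as $y_1$. Therefore all Jordan blocks of $\partial_0$ on
$(S_1)_K$ have size $p$, and the three identities for $\partial_0$
follow.

Now observe that $\partial(s)=\sum_u x_u(usu^{-1}-s)u$. For a monomial
$x^\nu=\prod_u x_u^{\nu_u}$ put $u_\nu=\prod_u u^{\nu_u}\in E$, and
define
\[
 \psi(x^\nu s)=x^\nu s\,u_\nu\qquad(s\in S).
\]
The monomials with all $\nu_u<p$ form a basis of $K$ over
$K_0=k(x_u^p:u\in E)$, and $u_\nu$ depends only on $\nu$ modulo $p$.
Hence the formula defines a $K_0$-linear bijection $\psi$ of $S_K$. As
$E$ is abelian,
\[
 \psi\partial_0(x^\nu s)
 =\sum_{u\in E}x^\nu x_u(usu^{-1}-s)\,u\,u_\nu
 =\partial\psi(x^\nu s).
\]
So $\partial=\psi\partial_0\psi^{-1}$. Both $S^E$ and its ideal $I_E$
are stable under right multiplication by $E\subseteq S^E$, so $\psi$
maps $(S^E)_K$ and $(I_E)_K$ onto themselves. It therefore carries the
identities for $\partial_0$ to those for $\partial$.
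\end{proof}

\begin{lemma}\label{lem:simple}
The action of $S^E$ on $\widehat U$ induces an isomorphism
$S(E)_K\cong\End_K(\widehat U)$.
\end{lemma}

\begin{proof}
The algebra $C=\End_{K[t]}(U_K)$ acts on $\widehat U$, and $C_0$ acts as
zero by \eqref{eq:partial}. For the nondegenerate form $\tr(ss')$ on
$S_K$, the operator $\partial$ is skew-adjoint, so $\im\partial=C^\perp$.
By Lemma~\ref{lem:subst}, $C_0$ is thus the radical of the trace form on
$C$, and $S(E)_K\cong C/C_0$ as algebras.

Let $t$ have $m_i$ Jordan blocks of size $i$, and put
$m=\sum_{i<p}m_i=\dim_K\widehat U$. Then
$C/\rad C\cong\prod_{i=1}^p\Mat_{m_i}(K)$, and an element of $C$ with
image $(c_i)$ has trace $\sum_i i\tr(c_i)$ on $U_K$. Hence
\[
 C/C_0\cong\prod_{i<p}\Mat_{m_i}(K).
\]
On the other hand, $\dim_K C/C_0$ is the number of Jordan blocks of
$\partial$ of size less than $p$. A Jordan decomposition
$U_K=\bigoplus_r U_r$ splits $S_K$ into the $\partial$-stable subspaces
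$\Hom_K(U_r,U_{r'})$. Exactly $m^2$ of these have dimension prime to
$p$, and each of them contains such a block. Thus
$\sum_{i<p}m_i^2\ge(\sum_{i<p}m_i)^2$, and at most one $m_i$ with $i<p$
is nonzero. So $C/C_0\cong\Mat_m(K)$, where $m\ge1$ because $S(E)\ne0$.
A unital action of this algebra on a space of dimension $m$ is an
isomorphism onto the endomorphism algebra of the space.
\end{proof}

\subsection{Removal of the variables}

\begin{proof}[Proof of Theorem~\ref{thm:fusion} for $P=E$ elementary abelian]
By Lemma~\ref{lem:simple}, $S(E)$ is semisimple with center $k$, so it
is a full matrix algebra. Let $U'$ be a simple $S(E)$-submodule of
$\widehat U$. Then $S(E)=\End_k(U')$ and $\widehat U=K\otimes_kU'$, and
the simple $S(E)$-submodules of $\widehat U$ are the spaces $cU'$ with
$c\in K^\times$.

Let $\Lambda$ be the image in $\widehat U$ of $\ker t\cap(R\otimes_kU)$.
It is a nonzero finitely generated $R$-module. Call $U'$
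\emph{normalized} if the coordinates of the elements of $\Lambda$ in a
$k$-basis of $U'$ all lie in $R$ and have no nonconstant common factor.
The choice of the basis does not matter. Passing from $U'$ to $cU'$
divides the coordinates by $c$. Since $R$ is a unique factorization
domain with $R^\times=k^\times$, exactly one simple submodule is
normalized. Take $U'$ to be this one.

Let $g\in\NN(E)$ act on $K$ by $\sigma_g$ on the coefficients and by
$x_u\mapsto x_{gug^{-1}}$ on the variables, and let it act diagonally on
$U_K=K\otimes_kU$. This defines an action of $\NN(E)$ that commutes with
$t$, and so an action on $\widehat U$. Each $g$ preserves $R$ and
$\Lambda$ and normalizes $S^E$. Hence $gU'$ is again a normalized simple
submodule, that is, $gU'=U'$. Put $\Phi(g)=g|_{U'}$. This map is
$\sigma_g$-semilinear. An element $c\in(S^E)^\times$ acts trivially on
$K$, so $\Phi(c)=\Br_E(c)$.
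\end{proof}

\subsection{Arbitrary \texorpdfstring{$p$}{p}-groups}

\begin{proof}[Proof of Theorem~\ref{thm:fusion}]
We use induction on $|P|$ and may assume $P\ne1$. Put
$E=\{u\in Z(P):u^p=1\}$. Then $\NN(P)\le\NN(E)$, and $S(E)\ne0$ by (P2).
The case already proved gives $S(E)=\End_k(U_1)$ and a homomorphism
$\Phi_1:\NN(E)\to\GaL(U_1)$.

Since $P\subseteq(S^E)^\times$, we have $P_1:=\Phi_1(P)=\Br_E(P)$, and
$P$ acts on $S(E)$ through conjugation by $P_1$. The elements of
$\Br_E(E)$ are central in $S(E)$. They are scalars of $p$-power order
and hence trivial, so $|P_1|<|P|$. By (P1) and (P2), $S(E)$ is a
permutation $P_1$-algebra with Brauer quotient $S(P)$. Induction gives
$S(P)=\End_k(U')$ and $\Phi_2:\NN(P_1)\to\GaL(U')$. As $\Phi_1$ maps
$\NN(P)$ into $\NN(P_1)$, we can take $\Phi=\Phi_2\circ\Phi_1$.
\end{proof}

\section{Blocks with central defect}\label{sec:central}

From now on the hypotheses of Theorem~A are in force. By (B1),
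\[
 M=ND,\qquad N\cap D=Z,\qquad M'=LD,\qquad N\cap M'=L.
\]
Let $B'$ be the Brauer correspondent of $B$, and let $\lambda\in\Irr(Z)$
lie under $\theta$. Choose a representation $\rho$ affording $\theta$ on
a free $\OO$-module $V$, and put $U=V/\mm V$ and $S=\End_k(U)$. By (B2),
$\bar\rho$ is irreducible and trivial on $Z$. We also write $\bar\rho$
for its unique extension to $M$, and let $D$ act on $S$ through it.

\subsection{The local block}

\begin{lemma}\label{lem:local}
The block $B'$ covers a unique block $b'$ of $L$, and $b'$ has defect
group $Z$. The algebra $S$ is a permutation $D$-algebra with $S(D)\ne0$.
Moreover, $\bar\rho(L)\subseteq S^D$, and $l\mapsto\Br_D(\bar\rho(l))$
induces an isomorphism $k[L/Z]\pi(e_{b'})\cong S(D)$.
\end{lemma}

\begin{proof}
An element $x\in N$ normalizes $D$ if and only if
$[x,D]\le N\cap D=Z$. So $L/Z$ is the set of fixed points of $D$ on
$N/Z$, and the Brauer quotient of $k[N/Z]$ is $k[L/Z]$. By (B2),
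$\bar\rho$ induces an isomorphism of $D$-algebras
$k[N/Z]\pi(e_b)\cong S$. By (P3), $S$ is a permutation $D$-algebra and
$S(D)\cong k[L/Z]\Br_D(\pi(e_b))$.

The idempotent of $B'$ is $e'=\Br_D(e_b)\in kC_N(D)$, a nonzero central
idempotent of $kL$. The difference $e_b-e'$ is a sum of relative traces
from proper subgroups of $D$, and hence so is its image under $\pi$.
Thus $\Br_D(\pi(e_b))=\pi(e')$, which is nonzero by (B2). Now
Theorem~\ref{thm:fusion}, applied to $P=\bar\rho(D)$, shows that
$S(D)\cong k[L/Z]\pi(e')$ is a full matrix algebra. By (B2), $e'$ is the
idempotent of a block $b'$ of $L$ with defect group $Z$.
\end{proof}

The generalized DGN correspondent $\phi$ of $\theta$ is the unique
character in $\Irr(b')$ over $\lambda$; see \cite[Section~5]{NS14} and
\cite[Sections~2.3--2.4]{Che26a}. It is $M'$-invariant because $b'$ and
$\lambda$ are. Choose a representation $\rho'$ affording $\phi$ on a
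free $\OO$-module $V'$.

Fix $U'$ and $\Phi$ as in Theorem~\ref{thm:fusion} for $P=\bar\rho(D)$.
By Lemma~\ref{lem:local}, $U'$ is the simple module of $b'$. We may
therefore identify $U'$ with $V'/\mm V'$ so that
\begin{equation}\label{eq:onL}
 \Phi(\bar\rho(l))=\Br_D(\bar\rho(l))=\bar\rho'(l)\qquad(l\in L).
\end{equation}

\subsection{Stabilizers, heights and the multiplicity}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Let $a\in H\times\HH$. Then $\theta^a$ satisfies the hypotheses of
Theorem~A with the same $D$, and its correspondent is $\phi^a$.
Moreover, $\theta^a=\theta$ if and only if $\phi^a=\phi$.
\item $A=MH$.
\item $\Irr_0(M\mid\theta)$ is the set of extensions of $\theta$ to $M$,
and $\Irr_0(M'\mid\phi)$ is the set of extensions of $\phi$ to $M'$.
They lie in $B$ and $B'$, respectively.
\item The multiplicity $n=[\theta_L,\phi]$ is prime to $p$.
\end{enumerate}
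\end{lemma}

\begin{proof}
(i) Field automorphisms of $k$ commute with all Brauer homomorphisms,
and $H$ normalizes $D$ and $Z$. So $B^a$ has defect group $D$ and Brauer
correspondent $(B')^a$. Now $\theta$ is determined by $(B,\lambda)$ and
$\phi$ by $(B',\lambda)$, and the Brauer correspondence is injective.

(ii) For $x\in A$ we have $B^x=B^\gamma$ with $\gamma\in\HH$. This block
has the defect groups $D^x$ and $D$, which are therefore conjugate
in $M$.

(iii) Each $\xi\in\Irr(M\mid\theta)$ lies in $B$, and $\xi(1)/\theta(1)$
divides $|M:N|$ by \cite[Corollary~11.29]{Isa06}. Since
$\theta(1)_p=|N:Z|_p=|M:D|_p$, the height of $\xi$ is zero exactly when
$\xi(1)=\theta(1)$. The same argument applies to $\phi$ and $M'$.

(iv) All constituents of $\theta_L$ lie over $\lambda$, so none of them
other than $\phi$ lies in $b'$. Hence $n$ is the multiplicity of $U'$ as
a composition factor of $U_L$. Let $j$ be the image under $\bar\rho$ of
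a primitive idempotent of $kLe_{b'}$. Then $j\in S^D$ has rank $n$, and
$\Br_D(j)$ has rank $1$ by \eqref{eq:onL}. Now (P1) and (P3) give
$n^2=\dim jSj\equiv1\pmod p$.
\end{proof}

\section{Integral lifting and the character correspondence}
\label{sec:lift}

\subsection{Two groups of intertwiners}

Let $\Gamma$ be the group of pairs $(h,T)$, where $h\in H$ and $T$ is a
semilinear bijection of $V$ with $\sigma_T\in\Sigma$ such that
\begin{equation}\label{eq:intertwine}
 T\rho(x)T^{-1}=\rho(hxh^{-1})\qquad(x\in N).
\end{equation}
Define $\Gamma'$ in the same way from $V'$, $\rho'$ and $L$. We call
$(h,\sigma_T)$ the \emph{type} of $(h,T)$, and identify
$z\in\OO^\times$ with the pair $(1,z)$ in either group.

\begin{lemma}\label{lem:types}
Let $(h,\sigma)\in H\times\Sigma$, and let $T$ be a $\sigma$-semilinear
bijection of $\Qb\otimes V$ satisfying \eqref{eq:intertwine}. Then some
scalar multiple of $T$ maps $V$ onto itself. If $T$ is linear of finite
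order, then $T$ itself does. The same holds for $V'$. The same types
occur in $\Gamma$ and $\Gamma'$, and in each group two elements of equal
type differ by an element of $\OO^\times$.
\end{lemma}

\begin{proof}
Scale $T$ so that its matrix has entries in $\OO$, not all in $\mm$. Its
reduction is a nonzero intertwiner of irreducible representations, and
so is invertible. Thus the scaled map is a bijection of $V$. If $T$ is
linear of finite order, then $\det T$ is a unit, and so is the scaling
factor. It follows that $(h,\sigma)$ occurs in $\Gamma$ if and only if
$\theta^h=\sigma\circ\theta$, and in $\Gamma'$ if and only if
$\phi^h=\sigma\circ\phi$. These conditions are equivalent by
Lemma~\ref{lem:basic}(i). The last claim is Schur's lemma.
\end{proof}

Let $(h,T)\in\Gamma$. The representation
$m\mapsto\bar T\bar\rho(h^{-1}mh)\bar T^{-1}$ of $M$ agrees with
$\bar\rho$ on $N$, hence on $M$ by (B1). Therefore $\bar T$ normalizes
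$\bar\rho(D)$, and $\Phi(\bar T)$ is defined.

The module $X=\Hom_{\OO L}(V',V)$ is the kernel of a map between free
$\OO$-modules of finite rank. The image of that map is free, so $X$ is
free, and its rank is $n$. If $(h,T)\in\Gamma$ and $(h,T')\in\Gamma'$
have the same type, then $x\mapsto Tx(T')^{-1}$ is a semilinear
bijection of $X$. Let $d(T,T')\in\OO^\times$ be the determinant of its
matrix in a fixed basis of $X$. Then
\begin{equation}\label{eq:det}
 \begin{gathered}
 d(T_1T_2,T_1'T_2')=d(T_1,T_1')\,\sigma_{T_1}\bigl(d(T_2,T_2')\bigr),\\
 d(T,uT')=u^{-n}d(T,T')\qquad(u\in\OO^\times).
 \end{gathered}
\end{equation}

\begin{proposition}\label{prop:iso}
For each $(h,T)\in\Gamma$ there is a unique $(h,T')\in\Gamma'$ of the
same type with
\begin{equation}\label{eq:normal}
 \overline{T'}=\Phi(\bar T)\qquad\text{and}\qquad d(T,T')\in\RU.
\end{equation}
The map $f:(h,T)\mapsto(h,T')$ is an isomorphism $\Gamma\to\Gamma'$, and
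\begin{equation}\label{eq:special}
 f(l,\rho(l))=(l,\rho'(l)),\qquad f(c,z)=(c,z)
\end{equation}
for $l\in L$, $c\in C_H(N)$ and $z\in\OO^\times$.
\end{proposition}

\begin{proof}
Choose $(h,T')\in\Gamma'$ of the same type as $(h,T)$. Applying $\Phi$
to the reduction of \eqref{eq:intertwine} and using \eqref{eq:onL}, we
see that $\Phi(\bar T)$ conjugates $\bar\rho'(l)$ to
$\bar\rho'(hlh^{-1})$ for $l\in L$. So does $\overline{T'}$, and the two
maps have the same field automorphism. By Schur's lemma we can scale
$T'$ so that $\overline{T'}=\Phi(\bar T)$. This determines $T'$ up to a
factor $u\in1+\mm$. Since $p\nmid n$, equations \eqref{eq:units} and
\eqref{eq:det} show that exactly one $u$ gives $d(T,uT')\in\RU$.

Both conditions in \eqref{eq:normal} are preserved under products, so
$f$ is a homomorphism by uniqueness. The pairs $(\rho(l),\rho'(l))$ and
$(z,z)$ act trivially on $X$. They satisfy the first condition by
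\eqref{eq:onL} and because $\Phi(\bar z)=\Br_D(\bar z)=\bar z$. This
proves \eqref{eq:special}. Finally, $f$ preserves types and is the
identity on $\OO^\times$, so it is bijective by Lemma~\ref{lem:types}.
\end{proof}

\subsection{The correspondence on one fiber}

Each extension $\xi$ of $\theta$ to $M$ is afforded by a unique
representation $\rho_\xi$ that extends $\rho$. This representation
preserves $V$, by Lemma~\ref{lem:types} and $M=NM'$. Define
$\rho'_\eta$ in the same way for extensions $\eta$ of $\phi$ to $M'$.
The group $M'/L$ acts on $X$ by
$x\mapsto\rho_\xi(m)x\rho'_\eta(m)^{-1}$, with character
\begin{equation}\label{eq:delta}
 \delta_{\xi,\eta}(mL)=\frac1{|L|}\sum_{y\in mL}\xi(y)\eta(y^{-1}).
\end{equation}

\begin{proposition}\label{prop:fiber}
There is a bijection
$\Delta_\theta:\Irr_0(M\mid\theta)\to\Irr_0(M'\mid\phi)$ such that
$\eta=\Delta_\theta(\xi)$ satisfies
\begin{equation}\label{eq:onM}
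 f(m,\rho_\xi(m))=(m,\rho'_\eta(m))\qquad(m\in M').
\end{equation}
The character $\eta$ is the only extension of $\phi$ with
$\det\delta_{\xi,\eta}=1$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:basic}(iii). Since $M=NM'$ and $N\cap M'=L$, the
extensions of $\rho$ to $M$ correspond to the homomorphisms
$M'\to\Gamma$, $m\mapsto(m,T_m)$, with all $T_m$ linear and
$T_l=\rho(l)$ for $l\in L$. The extensions of $\rho'$ to $M'$ have the
same description in $\Gamma'$. By \eqref{eq:special}, composition with
$f$ is a bijection between these two sets.

By \eqref{eq:normal}, the linear character $\det\delta_{\xi,\eta}$ of
the $p$-group $M'/L$ has values in $\RU$, so it is trivial. Any other
extension of $\phi$ is $\beta\eta$ for a linear character $\beta\ne1$ of
$M'/L$, and $\det\delta_{\xi,\beta\eta}=\beta^{-n}\ne1$.
\end{proof}

\subsection{Equivariance}

By Lemma~\ref{lem:basic}(i), everything above applies to each member of
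$\theta^{\HH}$, and $\theta^\gamma\mapsto\phi^\gamma$ is a bijection
$\theta^{\HH}\to\phi^{\HH}$. The fibers over distinct members of either
orbit are disjoint, since they consist of extensions. So the maps
$\Delta_{\theta^\gamma}$ together form a bijection
\[
 \Delta_D:\Irr_0(M\mid\theta^{\HH})\longrightarrow
          \Irr_0(M'\mid\phi^{\HH}).
\]

\begin{corollary}\label{cor:equiv}
The bijection $\Delta_D$ is $H\times\HH$-equivariant.
\end{corollary}

\begin{proof}
For $a\in H\times\HH$, formula \eqref{eq:delta} gives
$\delta_{\xi^a,\eta^a}=(\delta_{\xi,\eta})^a$. So the condition
$\det\delta_{\xi,\eta}=1$, which characterizes $\Delta_D$, is preserved
by $a$.
\end{proof}

\section{Comparison functions and block compatibility}\label{sec:rel}

Fix $\xi\in\Irr_0(M\mid\theta)$ and put $\eta=\Delta_D(\xi)$. Then
$H_\xi=H_\eta$ by Corollary~\ref{cor:equiv}, and $A_\xi=MH_\xi$ by
Lemma~\ref{lem:basic}(ii).

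\subsection{The projective representations}

Choose a projective representation $\PP$ of $A_\xi$ associated with
$\xi$, whose factor set $\alpha$ consists of roots of unity. After a
change of basis over $\Qb$ we have $\PP_M=\rho_\xi$. The matrices
$\PP(x)$ have finite order. By \eqref{eq:assoc} and
Lemma~\ref{lem:types}, $s(x)=(x,\PP(x))$ lies in $\Gamma$ for
$x\in H_\xi$. In particular $\PP$ preserves $V$ on all of
$A_\xi=MH_\xi$. Define $\PP'$ by
\[
 f(s(x))=(x,\PP'(x))\qquad(x\in H_\xi).
\]

\begin{proposition}\label{prop:compare}
The map $\PP'$ is a projective representation of $H_\eta$ associated
with $\eta$, and its factor set is the restriction of $\alpha$. Each
$c\in C_A(M)$ acts by the same scalar under $\PP$ and $\PP'$. For each
$a\in(H\times\HH)_\xi$, the two comparison functions coincide on
$H_\eta$.
\end{proposition}

\begin{proof}
Apply $f$ to $s(x)s(y)=\alpha(x,y)s(xy)$. Since $f$ fixes $\OO^\times$,
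we get $\PP'(x)\PP'(y)=\alpha(x,y)\PP'(xy)$, and $\PP'_{M'}=\rho'_\eta$
by \eqref{eq:onM}. For $c\in C_A(M)$, the matrix $\PP(c)$ is a scalar
$z$ by Schur's lemma, and $\PP'(c)=z$ by \eqref{eq:special}.

Let $a=(h,\gamma)$ fix $\xi$, and extend $\gamma$ to $\sigma\in\Sigma$.
The comparison function $\mu_a$ of $\PP$ satisfies
$\PP(hxh^{-1})^\sigma=\mu_a(x)T_a\PP(x)T_a^{-1}$ for some matrix $T_a$.
Let $T$ be $T_a$ followed by $\sigma^{-1}$ on coordinates. The relation
then reads
\[
 T^{-1}\PP(hxh^{-1})T=\mu_a(x)\PP(x)\qquad(x\in A_\xi).
\]
For $x\in N$ this is \eqref{eq:intertwine}. After scaling $T_a$ we may
thus assume that $g=(h,T)\in\Gamma$. For $x\in H_\xi$ we obtain
$\mu_a(x)\in\OO^\times$ and $g^{-1}s(hxh^{-1})g=\mu_a(x)s(x)$. Applying
$f$ gives
\[
 (T')^{-1}\PP'(hxh^{-1})T'=\mu_a(x)\PP'(x),
\]
where $T'$ is $\sigma^{-1}$-semilinear. Hence the restriction of $\mu_a$
is the comparison function of $\PP'$.
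\end{proof}

\subsection{Blocks of intermediate groups}

\begin{proposition}\label{prop:blocks}
Let $M\le W\le A_\xi$ and $W'=N_W(D)$. Let $\QQ$ be an irreducible
projective representation of $W/M$ with factor set $\alpha^{-1}$, and
let $\chi$ and $\chi'$ be the characters of $\QQ\otimes\PP_W$ and
$\QQ\otimes\PP'_{W'}$. Then $\bl(\chi')^W=\bl(\chi)$.
\end{proposition}

\begin{proof}
Extend the reductions $\bar\PP$ and $\bar\PP'$ linearly to $kW$ and
$kW'$. On $M$ we have $\bar\PP=\bar\rho$ by (B1), and the map
$\bar\PP:kW\to S$ commutes with conjugation by $M$ by \eqref{eq:assoc}.
For $g\in C_W(D)$ we therefore have $\bar\PP(g)\in(S^D)^\times$, and
\eqref{eq:normal} gives
\begin{equation}\label{eq:brauer}
 \bar\PP'(g)=\Phi(\bar\PP(g))=\Br_D(\bar\PP(g)).
\end{equation}

Let $z\in Z(kW)$, and write $z=\sum_{y\in W/M}z_y$ with $z_y$ supported
on the coset $y$. Each $z_y$ commutes with $M$, so $\bar\PP(z_y)$ is a
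scalar $c_y\in k$ by Schur's lemma. The difference $z_y-\Br_D(z_y)$ is a
sum of relative traces from proper subgroups of $D$, and hence so is its
image under $\bar\PP$. With \eqref{eq:brauer} we obtain
\[
 \bar\PP'(\Br_D(z_y))=\Br_D\bigl(\bar\PP(\Br_D(z_y))\bigr)
 =\Br_D(\bar\PP(z_y))=c_y.
\]
Take $\QQ$ over $\OO$. Then $z$ acts on the reduction of
$\QQ\otimes\PP_W$ as $\bigl(\sum_y c_y\bar\QQ(y)\bigr)\otimes1$, and
$\Br_D(z)$ acts on the reduction of $\QQ\otimes\PP'_{W'}$ by the same
expression. Therefore $\omega_\chi(z)=\omega_{\chi'}(\Br_D(z))$, and
(B3) gives the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~A]
The bijection $\Delta_D$ of Section~\ref{sec:lift} is equivariant by
Corollary~\ref{cor:equiv}. It satisfies (i) by construction and (ii) by
Lemma~\ref{lem:basic}.

For (iii), let $\eta=\Delta_D(\xi)$. By Lemma~\ref{lem:basic}(i) we may
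rename $\xi_N$ as $\theta$. Put $G=A_{\xi^{\HH}}$ and $G'=G\cap H$. As
$\Delta_D$ is an equivariant bijection, $G'=H_{\eta^{\HH}}$ and
$(G'\times\HH)_\xi=(G'\times\HH)_\eta$. From $A=MH$ and $M\le G$ we get
$G=MG'$. Also $M\cap G'=M'$ and $C_G(M)\le N_G(D)=G'$. This is
condition~(i) of Definition~\ref{def:rel}.

We have $G_\xi=A_\xi$ and $G'_\eta=H_\eta$, so the pair $\PP,\PP'$ of
Section~\ref{sec:rel} is defined on the required groups. It satisfies
conditions (ii) and (iii) of the definition by
Proposition~\ref{prop:compare}. The blocks $B$ and $B'$ have the common
defect group $D$, with $N_M(D)=M'$. Since $W\cap G'=N_W(D)$ for
$M\le W\le G_\xi$, the same pair satisfies condition~(iv) by
Proposition~\ref{prop:blocks}. Finally, the pair can be conjugated into
$\Qab$ without affecting these conditions, as explained in
Section~\ref{sec:triples}.
\end{proof}

By Proposition~\ref{prop:fiber}, the bijection $\Delta_D$ is described
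by character values alone. In particular, it depends neither on the
ambient group $A$ nor on the choices of $\rho$, $\rho'$ and $\Phi$.

\end{document}
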